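\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}
\title{Averaging over Fibres and a Forelli Type Theorem for Coverings of
Domains in Stein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Brudnyi's theorem on projections in $H^{\infty}$
for coverings of a relatively compact domain in a Stein manifold. The
projector is a weighted average over the fibres. The weights for all
coverings come from one scalar function, which is a finite combination of
squares of holomorphic $L^{2}$ functions. No Banach vector bundles are used.
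\end{abstract}

\section{Introduction.}
{\bf 1.1.} For a complex manifold $Y$, let $H^{\infty}(Y)$ denote the algebra
of bounded holomorphic functions on $Y$ with the supremum norm. If
$p:\tilde Y\to Y$ is a covering, one may ask for a bounded projector of
$H^{\infty}(\tilde Y)$ onto $p^{*}(H^{\infty}(Y))$ which commutes with
multiplication by functions from the base. Such a projector carries
solutions of the corona problem from $\tilde Y$ down to $Y$. Forelli [F]
found one for the universal covering of a finite bordered Riemann surface;
see also Earle and Marden [EM], and Jones and Marshall [JM] for certain
infinitely connected surfaces. Brudnyi [Br1] obtained a theorem of this kind
in every dimension, with a bound uniform over all coverings of a given
domain. The purpose of this paper is to prove his theorem more simply.

Let $M$ be a connected Stein manifold and $N\subset\subset M$ a domain such
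that
\begin{equation}\label{inj}
\text{the inclusion induces an injection}\quad\pi_{1}(N)\to\pi_{1}(M).
\end{equation}
Let $q:R\to N$ be an unbranched covering, $U$ a connected complex manifold
and $i:U\to R$ a holomorphic map. Write $K(U)$ for the kernel of
$i_{*}:\pi_{1}(U)\to\pi_{1}(R)$, and $p_{U}:\tilde U\to U$ for the regular
covering with $\pi_{1}(\tilde U)=K(U)$. For $z\in U$ put
$F_{z}:=p_{U}^{-1}(z)$, and let $C(F_{z})$ be the line of constants in
$l^{\infty}(F_{z})$.

\begin{Th}[{[Br1, Theorem 1.1]}]\label{main}
The space $H^{\infty}(\tilde U)$ admits a bounded linear projector $P$ onto
$p_{U}^{*}(H^{\infty}(U))$ such that:
\begin{description}
\item[{\rm (1)}] $(Pf)|_{F_{z}}=P_{z}(f|_{F_{z}})$, where the $P_{z}$ are
bounded projectors of $l^{\infty}(F_{z})$ onto $C(F_{z})$, holomorphic in
$z\in U$;
\item[{\rm (2)}] $P(fg)=P(f)g$ whenever $f\in H^{\infty}(\tilde U)$ and
$g\in p_{U}^{*}(H^{\infty}(U))$;
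\item[{\rm (3)}] $Pf=f$ on every fibre on which $f$ is constant;
\item[{\rm (4)}] the operators $P_{z}$ are weak $*$ continuous;
\item[{\rm (5)}] $\|P\|\leq C(N)$, a constant independent of $R$, $U$ and $i$.
\end{description}
\end{Th}
In (1), the sheets over a coordinate ball in $U$ identify the spaces
$l^{\infty}(F_{z})$ with one another, and holomorphy is meant in the
operator norm. In [Br1] the homomorphism in (\ref{inj}) is taken to be an
isomorphism and $i$ an embedding; we need neither restriction. As in that
paper, one obtains

\begin{Cor}\label{corona}
Suppose that $N$ and $U$ are Riemann surfaces, $i$ is an embedding and
$K(U)$ is trivial. If $f_{1},\dots,f_{m}\in H^{\infty}(U)$ have norms at most
$1$ and $\sum_{j}|f_{j}|\geq\delta>0$, then $\sum_{j}f_{j}g_{j}=1$ for some
$g_{j}\in H^{\infty}(U)$ with $\|g_{j}\|\leq C(N,m,\delta)$.
\end{Cor}

\noindent{\bf 1.2.} We deduce Theorem \ref{main} from a statement about one
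scalar function.

\begin{Th}\label{weight}
Let $\pi:X\to M$ be a connected unbranched covering of a Stein manifold and
$N\subset\subset M$ a domain. There are a holomorphic function $h$ on
$\pi^{-1}(N)$ and a constant $C<\infty$ such that
\begin{equation}\label{h}
\sum_{\pi(x)=z}h(x)=1,\qquad\sum_{\pi(x)=z}|h(x)|\leq C\qquad(z\in N).
\end{equation}
\end{Th}
The idea is as follows. The square of a holomorphic $L^{2}$ function on $X$
can be summed over the fibres. The resulting functions on $M$ have no common
zero, so a holomorphic combination of finitely many of them equals $1$ near
$\overline N$. This gives $h$. For the universal covering $X$, the terms of
the first sum in (\ref{h}) can then be regrouped into a weight on any
$\tilde U$. Regrouping cannot increase the $l^{1}$ norm, and this accounts
for (5).

The proof in [Br1] splits an exact sequence of holomorphic Banach vector
bundles by means of Bungart's infinite-dimensional Theorem B [B]. To get
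(5), it pushes these bundles down to $M$, compares the cohomology groups
upstairs and downstairs, and forms a direct sum over all subgroups of
$\pi_{1}(M)$. The later extension operators of [Br2] also rest on [B]. Our
proof needs none of these constructions. It uses two textbook theorems on
scalar functions, stated in Section 2.1.

Several ingredients have precedents. Earle and Marden [EM] wrote Forelli's
projector as an average by using Poincar\'e series on the disk. Summing
products of $L^{2}$ sections over a covering group is an idea used by Gromov
[G] and Koll\'ar [K]; for surjectivity of Poincar\'e series over a compact
base see Lu and Zelditch [LZ]. Brudnyi [Br3] used $L^{2}$ estimates and sums
of squares to interpolate bounded functions on the fibres of coverings of
Riemann surfaces. Lemma \ref{peak} is an instance of the standard peak
function construction. Our contribution is to combine these ideas with the
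Bezout equation on the base and with the regrouping, so as to obtain all of
Theorem \ref{main}.

\section{Construction of the Weight.}
In this section $\pi:X\to M$ and $N$ are as in Theorem \ref{weight}. Functions
and forms on $M$ keep their names when pulled back to $X$.

\medskip\noindent{\bf 2.1. Preliminaries.} We use the following classical
results.
\begin{description}
\item[{\rm (A)}] {\em Let $(Y,\omega)$ be a complete K\"ahler manifold with
volume form $dV$, and $\psi$ a smooth real function with
${\rm Ric}(\omega)+\ddbar\psi\geq\omega$. For every
$\chi\in C_{0}^{\infty}(Y)$ there is a holomorphic function $f$ on $Y$ with}
$$
\int_{Y}|f-\chi|^{2}e^{-\psi}\,dV\leq\int_{Y}|\dbar\chi|^{2}e^{-\psi}\,dV .
$$
\item[{\rm (B)}] {\em If holomorphic functions $t_{1},\dots,t_{m}$ on a Stein
manifold $D$ have no common zero, then $\sum_{j}c_{j}t_{j}=1$ for some
holomorphic functions $c_{j}$ on $D$.}
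\end{description}
Statement (A) is the H\"ormander--Andreotti--Vesentini estimate for the
solution $v=\chi-f$ of $\dbar v=\dbar\chi$; see [D, Th\'eor\`eme 4.1], applied
to the anticanonical bundle. For (B) see [H, Ch.~VII].

Fix a smooth strictly plurisubharmonic exhaustion $\rho\geq 1$ of $M$
[H, Ch.~V], and put $\omega:=\ddbar(\rho^{2})$. This K\"ahler metric is
complete, since $\rho$ is proper and
$\omega\geq 2\sqrt{-1}\,\partial\rho\wedge\dbar\rho$ makes $|d\rho|$ bounded.
Hence its pullback to $X$ is complete too. Put $\varphi:=\lambda\circ\rho$,
where $\lambda$ is smooth and convex and $\lambda'$ is so large that
$\lambda'(\rho)\,\ddbar\rho\geq\omega-{\rm Ric}(\omega)$. Then
\begin{equation}\label{curv}
{\rm Ric}(\omega)+\ddbar\varphi\geq\omega\qquad\text{on $M$ and on $X$}.
\end{equation}

Let $L$ be a compact subset of an open set $W\subset M$. There is
$c=c(L,W)$ such that every holomorphic function $u$ on $\pi^{-1}(W)$ satisfies
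\begin{equation}\label{mean}
\sum_{\pi(x)=z}|u(x)|^{2}\leq c\int_{\pi^{-1}(W)}|u|^{2}e^{-\varphi}\,dV
\qquad(z\in L).
\end{equation}
To see this, cover $L$ by finitely many coordinate balls
$B'\subset\subset B\subset\subset W$. On each sheet over $B$ apply the mean
value inequality at the point above $z\in B'$, and add. The constant is the
same for all sheets, because $\varphi$ and $dV$ come from $M$.

The next elementary fact settles every question of holomorphy below.

\begin{Lm}\label{sum}
Let $\{u_{\nu}\}$ be a countable family of holomorphic functions on a complex
manifold, with $\sum_{\nu}|u_{\nu}|$ locally bounded. Then
$z\mapsto\{u_{\nu}(z)\}$ is a holomorphic map into $l^{1}$. In particular,
$\sum_{\nu}u_{\nu}$ is holomorphic.
\end{Lm}
{\bf Proof.} In local coordinates, let $\sum_{\nu}|u_{\nu}|\leq A$ on the
closed unit polydisk, and write $u_{\nu}=\sum_{\beta}a_{\nu\beta}z^{\beta}$.
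Since $|a_{\nu\beta}|$ is at most the mean of $|u_{\nu}|$ over the unit torus,
$a_{\beta}:=\{a_{\nu\beta}\}_{\nu}$ has $l^{1}$ norm at most $A$. So
$\sum_{\beta}a_{\beta}z^{\beta}$ converges absolutely in $l^{1}$ on the open
polydisk.\ \ \ $\Box$

\medskip\noindent{\bf 2.2. Sums of Squares.}

\begin{Lm}\label{peak}
For every $a\in M$ there is a holomorphic function $f$ on $X$ such that
$\sum_{\pi(x)=z}|f(x)|^{2}$ is locally bounded on $M$ and
$\sum_{\pi(x)=a}f(x)^{2}\neq 0$.
\end{Lm}
{\bf Proof.} As $M$ is Stein, some holomorphic map $g:M\to\Co^{n}$ with
$g(a)=0$ gives local coordinates at $a$. After multiplying $g$ by a large
constant, we may assume that it maps a neighbourhood $B$ of $a$
biholomorphically onto the ball of radius $3$. Let
$W:=\{z\in B:|g(z)|<1\}$. Choose one sheet $B_{0}\subset X$ over $B$, and a
function $\chi\in C_{0}^{\infty}(B_{0})$ equal to $1$ on
$B_{0}\cap\{|g|\leq 2\}$. Extend $\chi$ by zero to $X$.

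By (\ref{curv}), we can apply (A) on $X$ with
$\psi_{k}:=\varphi+k(|g|^{2}-1)$, $k=1,2,\dots$, and obtain holomorphic
functions $f_{k}$. We have $\psi_{k}\leq\varphi$ on $\pi^{-1}(W)$ and
$\psi_{k}\geq\varphi+3k$ on the support of $\dbar\chi$. Therefore
\begin{equation}\label{small}
\int_{\pi^{-1}(W)}|f_{k}-\chi|^{2}e^{-\varphi}\,dV\leq
\int_{X}|f_{k}-\chi|^{2}e^{-\psi_{k}}\,dV\leq
e^{-3k}\int_{X}|\dbar\chi|^{2}e^{-\varphi}\,dV .
\end{equation}
On $\pi^{-1}(W)$ the function $\chi$ is locally constant, so $f_{k}-\chi$ is
holomorphic there. By (\ref{mean}) and (\ref{small}), $f_{k}\to\chi$ in
$l^{2}(\pi^{-1}(a))$. On this fibre $\chi$ equals $1$ at one point and $0$ at
the others. Hence $\sum_{\pi(x)=a}f_{k}(x)^{2}\to 1$, and we take $f:=f_{k}$
for one large $k$.

Over any open set $W'\subset\subset M$ the function $\psi_{k}-\varphi$ is
bounded. So the second inequality in (\ref{small}) shows that
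$|f|^{2}e^{-\varphi}$ is integrable on $\pi^{-1}(W')$. Local boundedness now
follows from (\ref{mean}).\ \ \ $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{weight}.} Choose a Stein domain
$D$ with $N\subset\subset D\subset\subset M$, for instance a component of a
sublevel set of $\rho$. For each $f$ given by Lemma \ref{peak}, the function
$z\mapsto\sum_{\pi(x)=z}f(x)^{2}$ is holomorphic on $M$, by Lemma \ref{sum}
applied over coordinate balls. Since $\overline D$ is compact, there are
finitely many such $f_{1},\dots,f_{m}$ whose sums
$t_{j}(z):=\sum_{\pi(x)=z}f_{j}(x)^{2}$ have no common zero in $D$. By (B),
$\sum_{j}c_{j}t_{j}=1$ with $c_{j}$ holomorphic on $D$. Set
$$
h:=\sum_{j=1}^{m}c_{j}f_{j}^{2}.
$$
The sum of $h$ over $\pi^{-1}(z)$ is $\sum_{j}c_{j}(z)t_{j}(z)=1$. The sum of
$|h|$ is at most $\sum_{j}|c_{j}(z)|\sum_{\pi(x)=z}|f_{j}(x)|^{2}$, which is
bounded on the compact set $\overline N\subset D$.\ \ \ $\Box$

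\section{Proof of Theorem \ref{main} and Corollary \ref{corona}.}
{\bf Proof of Theorem \ref{main}.} Given $N$, fix $M$ once and for all. Let
$\pi:X\to M$ be the universal covering, and take $h$ and $C$ from Theorem
\ref{weight}. They are chosen before $R$, $U$ and $i$.

Regard $\phi:=q\circ i$ as a map $U\to M$. By (\ref{inj}) and the injectivity
of $q_{*}$, the kernel of $\phi_{*}$ is $K(U)$. Consider the induced covering
$$
Z:=\{(z,x)\in U\times X:\ \phi(z)=\pi(x)\}\longrightarrow U .
$$
A lift to $Z$ of a loop in $U$ is closed exactly when the image of the loop
is contractible in $M$, that is, when its class lies in $K(U)$. So each of
the countably many components $Z_{j}$, $j\in J$, of $Z$ is isomorphic to
$\tilde U$ as a covering of $U$. Choose isomorphisms $\tilde U\to Z_{j}$ and
write them as $y\mapsto(p_{U}(y),\Phi_{j}(y))$. The maps
$\Phi_{j}:\tilde U\to\pi^{-1}(N)$ are holomorphic, being lifts of
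$\phi\circ p_{U}$. Since the $Z_{j}$ partition $Z$, for each $z\in U$ the map
$$
J\times F_{z}\longrightarrow\pi^{-1}(\phi(z)),\qquad(j,y)\mapsto\Phi_{j}(y),
$$
is a bijection. It follows from (\ref{h}) and Lemma \ref{sum} that
$w:=\sum_{j\in J}h\circ\Phi_{j}$ is holomorphic on $\tilde U$, and that
\begin{equation}\label{w}
\sum_{y\in F_{z}}w(y)=1,\qquad\sum_{y\in F_{z}}|w(y)|\leq C\qquad(z\in U).
\end{equation}

For $b\in l^{\infty}(F_{z})$ let $P_{z}b$ be the constant function on $F_{z}$
with value
\begin{equation}\label{P}
\sum_{y\in F_{z}}w(y)b(y),
\end{equation}
and for $f\in H^{\infty}(\tilde U)$ define $Pf$ by
$(Pf)|_{F_{z}}:=P_{z}(f|_{F_{z}})$. By (\ref{w}), $P_{z}$ is a projector onto
$C(F_{z})$ of norm at most $C$. This gives (3) and (5). Formula (\ref{P}) is
the pairing with an element of $l^{1}(F_{z})$, which gives (4). A factor
constant on $F_{z}$ comes out of the sum, which gives (2).

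Finally, let $y_{\nu}(z)$ be the branches of $p_{U}^{-1}$ over a coordinate
ball in $U$. By (\ref{w}), Lemma \ref{sum} applies to the families
$\{w\circ y_{\nu}\}$ and $\{(wf)\circ y_{\nu}\}$. The first shows that $P_{z}$
is holomorphic in $z$ in the operator norm, which gives (1). The second shows
that $Pf\in p_{U}^{*}(H^{\infty}(U))$. By (3), $P$ is the identity on this
subspace, so it is a projector onto it.\ \ \ $\Box$

\medskip\noindent{\bf Proof of Corollary \ref{corona}.} The surface $\tilde U$
is simply connected. It carries a nonconstant bounded holomorphic function,
pulled back from $M$, so $\tilde U\cong\Di$. Carleson's theorem [Ca] gives
$G_{j}\in H^{\infty}(\tilde U)$ with $\sum_{j}G_{j}\,p_{U}^{*}f_{j}=1$ and with
norms bounded in terms of $m$ and $\delta$. Define $g_{j}$ by
$p_{U}^{*}g_{j}=PG_{j}$, and use (2), (3) and (5).\ \ \ $\Box$

\end{document}
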